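\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\A}{\mathcal A}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Cc}{\mathcal C}
\newcommand{\zA}{\zeta_{\A}}
\newcommand{\e}{\varepsilon}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ev}{\operatorname{Ev}}
\newcommand{\sq}{\mathrm{sq}}
\newcommand{\ns}{\mathrm{ns}}

\begin{document}

\title[A short proof of the period-three secondary term]
{A Short Proof of the Period-Three Secondary Term\\ in the Mean Value of $L(\tfrac12,\chi_D)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jung has shown that, for every odd prime power $q$, the first moment of quadratic
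Dirichlet $L$-functions over the hyperelliptic ensemble $\Hh_{2g+1}$ has a secondary term
$q^{2g/3}(\alpha_{g\bmod3}g+\beta_{g\bmod3})$ whose coefficients have minimal period
three. We give a short, self-contained proof, with the same coefficients and the same
error term. The moments are read off from a symmetric power series in two variables, which
we continue to a bidisc by estimating only half of its coefficients. Its polar curves come
in two mirror-image pairs. One pair meets the diagonal once and gives the principal term;
the other meets it three times and gives the periodic term. The proof uses no Gauss sums,
no Poisson summation and no approximate functional equation.
\end{abstract}
\maketitle

\section{Introduction}

Fix an odd prime power $q$, and let $\Hh_{2g+1}$ consist of the monic square-free
$D\in\mathbb F_q[T]$ of degree $2g+1$. This paper concerns the behaviour for large $g$ of
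$$
M_1(g):=\sum_{D\in\Hh_{2g+1}}L\!\left(\tfrac12,\chi_D\right),
\qquad \chi_D=\Bigl(\frac D\cdot\Bigr).
$$
The principal term is due to Andrade and Keating \cite{AK12}. For primes $q\equiv1\bmod4$,
Florea \cite{Fl17} discovered a further term of size $gq^{2g/3}$. Jung \cite{Ju26a} showed
that two nonreal poles must be added to her calculation, so that this term depends on
$g\bmod3$, and he extended the formula to all odd $q$. He has since treated $\Hh_{2g+2}$
along the same lines \cite{Ju26b}.

The proof in \cite{Fl17,Ju26a} starts from the approximate functional equation, a truncated
square-free sieve and Poisson summation. For general $q$ the phases of the Gauss sums are
found from the Hasse--Davenport and Pellet--Stickelberger theorems. The zero frequency and
the square frequencies then leave two contour integrals which have to be shown to cancel.
Our purpose is to prove Jung's theorem without any of these steps.

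Let $P$ run over the monic irreducible polynomials, put $|P|=q^{\deg P}$, and abbreviate
$t_P:=t^{\deg P}$ for any variable $t$. Set $\zA(s)=(1-q^{1-s})^{-1}$ and
$$
\mathscr P(s)=\prod_P\left(1-\frac1{|P|^s(|P|+1)}\right).
$$
The secondary term is governed by
\begin{equation}\label{eq:Psi}
\Psi(t):=\frac{(1-1/t)(1-qt^2)}{(1-t/q)(1-qt)}
\prod_P\left(1-\frac1{|P|}\right)
\frac{|P|t_P^2+|P|t_P-1-t_P^4}{(1+t_P)(|P|t_P-1)}.
\end{equation}
We show in \S\ref{subsec:square} that the product converges absolutely and locally
uniformly for $q^{-1}<|t|<1$. With $\omega=e^{2\pi i/3}$ and $t_j=q^{-1/3}\omega^j$, define
for $m\in\mathbb Z$
\begin{equation}\label{eq:alpha-beta}
\begin{aligned}
\alpha_m&:=-\frac{q^{-1/3}}9\sum_{j=0}^2\omega^{j(m+1)}\Psi(t_j),\\
\beta_m&:=\frac{q^{-1/3}}9\sum_{j=0}^2\omega^{j(m+1)}\bigl(2t_j\Psi'(t_j)-\Psi(t_j)\bigr).
\end{aligned}
\end{equation}
These are the coefficients of \cite{Ju26a}, as we check in \S\ref{subsec:comparison}, so the
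following statement is exactly \cite[Theorem~1.1]{Ju26a}.

\begin{theorem}[Jung]\label{thm:main}
If $q$ is an odd prime power, $\e>0$ and $g\ge1$, then
\begin{align*}
M_1(g)={}&\frac{\mathscr P(1)}{2\zA(2)}q^{2g+1}
\left(2g+2+\frac4{\log q}\frac{\mathscr P'}{\mathscr P}(1)\right)\\
&+q^{2g/3}\bigl(\alpha_{g\bmod3}\,g+\beta_{g\bmod3}\bigr)
+O_{q,\e}\!\left(q^{g(1+\e)/2}\right).
\end{align*}
Moreover, $m\mapsto(\alpha_m,\beta_m)$ takes values in $\mathbb R^2$, and its minimal period
is $3$.
\end{theorem}

We keep the coefficients of the $L$-functions apart by means of a second variable. Put
$$
Z(x,u):=\sum_{k,n\ge0}a(k,n)x^ku^n,\qquad
a(k,n):=q^{-k}\sum_{D\in\Hh_{2k+2n+1}}\ \sum_{\substack{f\text{ monic}\\ \deg f=2k}}\chi_D(f).
$$
Then $Z(u,u)=\sum_gM_1(g)u^g$, and the functional equation says that $Z(x,u)=Z(u,x)$
(Lemma~\ref{lem:symmetry}). Let
$$
\Delta_1:=(1-q^2x)(1-q^2u),\qquad \Delta_2:=(1-q^2xu^2)(1-q^2x^2u).
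$$

\begin{theorem}\label{thm:continuation}
The power series $Q:=\Delta_1\Delta_2Z$ converges absolutely for $|x|,|u|<q^{-1/2}$. In
particular, the series
\begin{equation}\label{eq:diagonal}
\sum_{g\ge0}M_1(g)u^g=Z(u,u)=\frac{Q(u,u)}{(1-q^2u)^2(1-q^2u^3)^2}
\end{equation}
continues meromorphically to $|u|<q^{-1/2}$.
\end{theorem}

The shape of the asymptotic formula, its error term and the number three can all be read
from \eqref{eq:diagonal}. The symmetry of $Z$ is used twice. It reduces
Theorem~\ref{thm:continuation} to the coefficients with $k\le n$, and it determines each
double pole in \eqref{eq:diagonal} from the values of $Q$ on a single polar curve
(Lemma~\ref{lem:residue}).

Several ingredients come from earlier work. The separation of square and nonsquare dual
terms follows Florea, and our square terms lead to the Euler product of
\cite[Lemma~6.3]{Fl17}. We dualize by the functional equation, as Rudnick did for prime
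moduli \cite[Proposition~7]{Ru10}. The substitution $T\mapsto cT$, which here removes every
distinction between the classes of $q\bmod4$, is used in \cite[Section~5]{Ju26a} to shorten a
numerical computation. The argument for the exact period in \S\ref{subsec:period} is Jung's.
Clearing polar divisors and then appealing to symmetry and convexity is the usual strategy
for multiple Dirichlet series \cite{DGH03}. See \cite{HR92,GZ23} for first moments from that
point of view, and \cite{Di19,Ho26} for other secondary terms over $\mathbb F_q(T)$. None of
these papers is needed for the proof, whose only arithmetic inputs are the textbook facts
(F1) and (F2) below.

Section~\ref{sec:prelim} sets up and decomposes $Z$. Section~\ref{sec:dual} proves
Theorem~\ref{thm:continuation} and reduces Theorem~\ref{thm:main} to the study of three
residues, which occupies Section~\ref{sec:periodic}.

\section{Preliminaries and the decomposition of the generating series}\label{sec:prelim}

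In this section we prove the symmetry of $Z$ and split the coefficient of each power of $x$
into a square-dual and a nonsquare-dual part. The decomposition is exact.

\subsection{Notation and standard facts}

Let $\A=\mathbb F_q[T]$. The symbols $\A^+$, $\Hh$ and $\Pp$ stand for its monic, monic
square-free and monic irreducible elements, and a subscript prescribes the degree. We write
$d(f)=\deg f$ and $|f|=q^{d(f)}$, and $\mu$ is the M\"obius function. Sums over polynomials
run over monic ones, and implied constants may depend on $q$. The even part of a function of
$y$ is $\Ev_yF:=\frac12(F(y)+F(-y))$. We often use $\prod_P(1-y_P)=1-qy$.

For $f\in\A^+$ let $\chi_f=\bigl(\frac f\cdot\bigr)$ be the Jacobi symbol, and put
$\Ll(y,\chi_f)=\sum_V\chi_f(V)y^{d(V)}$, so that $L(s,\chi_f)=\Ll(q^{-s},\chi_f)$. We always
write $f=f_0\ell^2$ with $f_0\in\Hh$ and $\ell\in\A^+$. Then $\Ll(y,\chi_1)=(1-qy)^{-1}$ and
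\begin{equation}\label{eq:imprimitive}
\Ll(y,\chi_f)=\Ll(y,\chi_{f_0})\prod_{P\mid\ell}\bigl(1-\chi_{f_0}(P)y_P\bigr).
\end{equation}
The following facts hold for every odd $q$; see \cite[Chapters~3, 5, 14 and 17]{Ro02}.
\begin{itemize}
\item[(F1)] If $f,V\in\A^+$ and $d(f)$ is even, then $\chi_f(V)=\chi_V(f)$. If
$c\in\mathbb F_q^\times$ is a nonsquare, then $\bigl(\frac cV\bigr)=(-1)^{d(V)}$.
\item[(F2)] If $D\in\Hh$ has degree $2h+1$ or $2h+2$, with $h\ge0$, then $\Ll(y,\chi_D)$
equals $\Lambda(y)$ or $(1-y)\Lambda(y)$, respectively. Here $\Lambda$ is a polynomial of
degree $2h$ with $\Lambda(y)=(qy^2)^h\Lambda(1/(qy))$, and by Weil's theorem its zeros lie on
$|y|=q^{-1/2}$.
\end{itemize}
If $U\in\A^+$ is not a square, (F2) and \eqref{eq:imprimitive} express $\Ll(y,\chi_U)$ as a
product of fewer than $d(U)$ factors $1-\gamma y$ with $|\gamma|\le\sqrt q$. Taking the
logarithmic derivative and bounding the proper prime powers trivially, we obtain the familiar
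estimate
\begin{equation}\label{eq:Weil}
\sum_{P\in\Pp_j}\chi_U(P)\ll d(U)\,q^{j/2}.
\end{equation}

\subsection{The symmetric series}

Since $|a(k,n)|\le q^{3k+2n+1}$, the series $Z$ converges near the origin.

\begin{lemma}\label{lem:symmetry}
We have $a(k,n)=a(n,k)$ and $M_1(g)=\sum_{k+n=g}a(k,n)$.
\end{lemma}

\begin{proof}
Write $\sum_{D\in\Hh_{2g+1}}\Ll(y/\sqrt q,\chi_D)=\sum_{i=0}^{2g}b_iy^i$. Then
$M_1(g)=\sum_ib_i$ and $b_{2k}=a(k,g-k)$, while $b_i=b_{2g-i}$ by (F2). It remains to show
that $b_i=0$ for odd $i$. Fix a nonsquare $c\in\mathbb F_q^\times$. The map
$f\mapsto f^*:=c^{-d(f)}f(cT)$ permutes both $\A_i^+$ and $\Hh_{2g+1}$. As $T\mapsto cT$ is
an automorphism of $\A$, (F1) gives $\chi_{D^*}(f^*)=(-1)^{d(D)d(f)}\chi_D(f)$. Hence
$b_i=(-1)^ib_i$.
\end{proof}

Define $W_k$ by
$$
(1-q^2u)Z(x,u)=\sum_{k\ge0}W_k(u)x^k,
$$
and put $u=y^2$. For $f\in\A^+_{2k}$, (F1) gives
$$
\sum_{D\in\Hh}\chi_D(f)y^{d(D)}=\prod_P\bigl(1+\chi_f(P)y_P\bigr)
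=\frac{(1-qu)\,\Ll(y,\chi_f)}{\prod_{P\mid f}(1-u_P)}.
$$
Sum this over $f$ and take the odd part in $y$. By (F2), the $D\in\Hh_{2g+1}$ with $g<k$
contribute nothing, so the left side becomes $y(qu)^k\sum_{n\ge0}a(k,n)u^n$. Therefore
\begin{equation}\label{eq:Wk}
W_k(u)=\frac{q(1-qu)}{(qu)^k}\sum_{f\in\A^+_{2k}}\frac{S_f(u)}{\prod_{P\mid f}(1-u_P)},
\quad
S_f(u):=\Ev_y\left[\frac{1-q^2y^2}{qy}\Ll(y,\chi_f)\right].
\end{equation}
Because $(1-qy)\Ll(y,\chi_f)$ is a polynomial, so is $S_f(u)$. Thus the power series $W_k$
converges for $|u|<1$.

\subsection{Decomposition by the functional equation}

Put $v=1/(qy)$, so that $v^2=1/(q^2u)$, and let $f=f_0\ell^2\in\A^+_{2k}$. Since $d(f_0)$ is
even, the functional equation in (F2) can be written as
$$
\frac{1-q^2y^2}{qy}\Ll(y,\chi_{f_0})=(qu)^{d(f_0)/2}(1+v)(1-qv)\Ll(v,\chi_{f_0}).
$$
This also holds for $f_0=1$, when both sides equal $1+v$. Expanding the product in
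\eqref{eq:imprimitive}, we get the following identity of Laurent series in $v$:
\begin{equation}\label{eq:dual}
\frac{S_f(u)}{(qu)^{k-d(\ell)}}
=\Ev_v\Biggl[(1+v)(1-qv)\sum_{r\mid\ell}\frac{\mu(r)}{|r|}
\sum_V\chi_{f_0}(rV)v^{d(V)-d(r)}\Biggr].
\end{equation}
As $(1-qv)\Ll(v,\chi_{f_0})$ is a polynomial of degree $d(f_0)$, no power of $v$ beyond
$v^{2k}$ occurs in \eqref{eq:dual}.

For square-free $r$, the product $rV$ is a square exactly when $V=rY^2$. These terms of the
double sum add up to $\Theta_f/(1-qv^2)$, where
$$
\Theta_f:=\prod_{P\mid f_0}(1-v_P^2)\prod_{P\mid\ell,\ P\nmid f_0}\left(1-\frac1{|P|}\right).
$$
Since $\Ev_v[(1+v)(1-qv)]=1-qv^2$, they contribute exactly $\Theta_f$ to \eqref{eq:dual}.
This is a polynomial in $v$ of degree at most $4k$. By subtraction, the total of the
nonsquare terms contains no power beyond $v^{4k}$ either, so we may discard all higher powers
from each of them.

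Accordingly, let $c_k(r,V)$ be the sum of the terms of even degree at most $4k$ in
$$
\mu(r)|r|^{-1}(1+v)(1-qv)v^{d(V)-d(r)}.
$$
It does not depend on $f_0$, and it vanishes unless $d(V)-d(r)\le4k$. Inserting
\eqref{eq:dual} into \eqref{eq:Wk} and using (F1), we obtain $W_k=W_k^\sq+W_k^\ns$, where
\begin{align}
\frac{W_k^\sq(u)}{q(1-qu)}&=\sum_{f\in\A^+_{2k}}
\frac{(qu)^{-d(\ell)}\,\Theta_f}{\prod_{P\mid f}(1-u_P)},\label{eq:Wsq}\\
\frac{W_k^\ns(u)}{q(1-qu)}&=\sum_{d(\ell)\le k}\ \sum_{\substack{r\mid\ell,\ V\\ rV\ne\square}}
\frac{c_k(r,V)}{(qu)^{d(\ell)}}
\sum_{f_0\in\Hh_{2k-2d(\ell)}}\frac{\chi_{rV}(f_0)}{\prod_{P\mid f_0\ell}(1-u_P)}.
\label{eq:Wns}
\end{align}
Both are finite sums of rational functions of $u$ without poles in $0<|u|<1$.

\section{Dual contributions, main term, and proof of the main theorem}\label{sec:dual}

Here we sum the square-dual parts and bound the nonsquare-dual parts, which gives
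Theorem~\ref{thm:continuation}. We then compute the principal term and deduce
Theorem~\ref{thm:main} from two propositions whose proofs are left to
Section~\ref{sec:periodic}.

\subsection{Square-dual contribution}\label{subsec:square}

Let
$$
\Omega:=\bigl\{(t,u):\ |t|<1,\ \ q^{-1}<|u|<1,\ \ |t^2u|<q^{-1},\ \ |tu^2|<q^{-1}\bigr\},
$$
and put
$$
N_P:=1+t_P-u_P+\frac{t_P^2}{|P|}-\frac{t_P(1+t_P)}{|P|^2u_P},\qquad
E_P:=\frac{(1-t_Pu_P)N_P}{(1+t_P)(1-u_P)}.
$$

\begin{lemma}\label{lem:square}
The product $E(t,u):=\prod_PE_P$ converges absolutely and locally uniformly on $\Omega$. For
$q^{-1}<|u|<1$, the number $W_k^\sq(u)$ is the coefficient of $t^{2k}$ in
$$
\frac{q(1-qu)(1-qt^2)\,E(t,u)}{(1-t^2/u)(1-qt)(1-qtu)}.
$$
\end{lemma}

\begin{proof}
On $\Omega$ we have $N_P=(1+t_P)(1-u_P)+t_Pu_P+O(|t_P|/|P|)$. Hence, locally uniformly,
$$
E_P=1+O\bigl(|t_P^2u_P|+|t_Pu_P^2|+|t_P|/|P|\bigr),
$$
which gives the convergence.

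The summand in \eqref{eq:Wsq} is defined for every $f\in\A^+$ and is multiplicative.
Multiply it by $t^{d(f)}$, with $t$ small, and sum over all $f$. With $X=t^2/(qu)$, the odd
and even powers of $P$ give the local factor
$$
1+\frac{t_P(1-v_P^2)+X_P(1-|P|^{-1})}{(1-u_P)(1-X_P)}
=\frac{N_P}{(1-u_P)(1-X_P)}
=\frac{(1+t_P)E_P}{(1-X_P)(1-t_Pu_P)}.
$$
It remains to use $\prod_P(1+t_P)=(1-qt^2)/(1-qt)$, together with
$\prod_P(1-X_P)=1-t^2/u$ and $\prod_P(1-t_Pu_P)=1-qtu$.
\end{proof}

If $q^{-1}<|t|<1$, then $(t,1/(qt))\in\Omega$. At this point
$N_P=1+t_P-(|P|t_P)^{-1}-t_P^3/|P|$, so $E_P$ is the local factor in \eqref{eq:Psi}. Thus
\eqref{eq:Psi} converges as claimed, and
\begin{equation}\label{eq:Psi-E}
\Psi(t)=\frac{(1-1/t)(1-qt^2)}{(1-t/q)(1-qt)}\,E\Bigl(t,\frac1{qt}\Bigr).
\end{equation}

\subsection{Nonsquare-dual contribution}

\begin{lemma}\label{lem:nonsquare}
If $0<\delta<1/8$ and $|u|=q^{-\delta}$, then $W_k^\ns(u)\ll_\delta q^{(1+6\delta)k}$.
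\end{lemma}

\begin{proof}
We have $W_0^\ns=0$, so let $k\ge1$. Constants in this proof may depend on $\delta$. Since
$|v|=q^{-1+\delta/2}$, the nonzero terms of \eqref{eq:Wns} satisfy
$$
c_k(r,V)\ll|V|^{-1}q^{2\delta k},\qquad d(rV)\le6k.
$$
Put $U=rV$ and $n=2k-2d(\ell)$, and let $\nu(\ell)$ be the number of distinct primes dividing
$\ell$. The sum over $f_0$ is the coefficient of $t^n$ in the polynomial
$$
\Pi(t):=\prod_{P\mid\ell}(1-u_P)^{-1}\prod_{d(P)\le n}\bigl(1+w(P)\chi_U(P)t_P\bigr),
$$
where $w(P)=1$ if $P\mid\ell$ and $w(P)=(1-u_P)^{-1}$ otherwise. Take $|t|=q^{-1/2-\delta}$.
From $(1-u_P)^{-1}\ll1$ and $|1+z|\le\exp(\operatorname{Re}z+|z|^2/2)$ we get
$$
\log|\Pi(t)|\le\sum_{j\ge1}\frac{|t|^j}{|1-u^j|}\biggl|\sum_{P\in\Pp_j}\chi_U(P)\biggr|
+O\bigl(1+\nu(\ell)\bigr).
$$
By \eqref{eq:Weil}, the sum over $P$ is
$\ll\min(q^j,kq^{j/2})\le k^{1-\delta}q^{j(1+\delta)/2}$. The sum over $j$ is therefore
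$O(k^{1-\delta})=o(k)$. By Cauchy's inequality, the sum over $f_0$ is
$\ll B^{\nu(\ell)}|\ell|^{-1}q^{(1+3\delta)k}$ for some constant $B=B(q,\delta)$.

There are $2^{\nu(\ell)}$ square-free $r\mid\ell$, and $\sum_{d(V)\le6k}|V|^{-1}=6k+1$. Hence
$$
W_k^\ns(u)\ll k\,q^{(1+5\delta)k}\sum_{\ell\in\A^+}\frac{(2B)^{\nu(\ell)}}{|\ell|^{2-\delta}},
$$
and the last sum is a convergent Euler product.
\end{proof}

\subsection{Continuation by symmetry}

Write $Q=\sum_kQ_k(u)x^k$. As $Q=(1-q^2x)\Delta_2\sum_kW_kx^k$, we have
$Q_k=Q_k^\sq+Q_k^\ns$, where
\begin{equation}\label{eq:Qstar}
\sum_kQ_k^*(u)x^k:=(1-q^2x)\,\Delta_2(x,u)\sum_kW_k^*(u)x^k\qquad(*=\sq,\ns).
\end{equation}
For $x=t^2$ the polynomial multiplier cancels the factors $1-qt$ and $1-qtu$ in the
denominator of Lemma~\ref{lem:square}, and so
\begin{equation}\label{eq:Qsq}
\sum_kQ_k^\sq(u)t^{2k}
=q(1-qu)(1-qt^2)\frac{1-q^2t^4u}{1-t^2/u}\,\Ev_t\bigl[(1+qt)(1+qtu)E(t,u)\bigr].
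\end{equation}
The right side is holomorphic on $\Omega':=\{(t,u)\in\Omega:|t|^2<|u|\}$. For fixed $u$ this
region is a disc centred at $t=0$, so the series converges locally uniformly on $\Omega'$.

\begin{proof}[Proof of Theorem~\ref{thm:continuation}]
Let $0<\delta<1/8$. Cauchy's inequality on $|t|=q^{-1/4-\delta}$, applied to \eqref{eq:Qsq},
gives $Q_k^\sq(u)\ll_\delta q^{(1/2+2\delta)k}$ for $|u|=q^{-1/2}$. Lemma~\ref{lem:nonsquare}
gives $Q_k^\ns(u)\ll_\delta q^{(1+6\delta)k}$ for $|u|=q^{-\delta}$. Both functions are
holomorphic in $0<|u|<1$, so the coefficient of $x^ku^n$ in $Q$ is
\begin{multline*}
\frac1{2\pi i}\oint_{|u|=q^{-1/2}}\frac{Q_k^\sq(u)}{u^{n+1}}\,du
+\frac1{2\pi i}\oint_{|u|=q^{-\delta}}\frac{Q_k^\ns(u)}{u^{n+1}}\,du\\
\ll_\delta q^{(1/2+2\delta)k+n/2}+q^{(1+6\delta)k+\delta n}.
\end{multline*}
For $k\le n$ this is $\ll_\delta q^{(1/2+4\delta)(k+n)}$. By Lemma~\ref{lem:symmetry}, $Q$ is
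symmetric, so the same bound holds for $k\ge n$. Since $\delta$ can be taken arbitrarily
small, the theorem follows.
\end{proof}

\subsection{The principal term}

One lemma evaluates all four residues.

\begin{lemma}\label{lem:residue}
Let $b\in\{1,3\}$, let $q^2c^b=1$, and put $\lambda=q^2u^b$. Suppose that $H(x,u)$ is
symmetric and holomorphic near $(c,c)$, and set $h(u):=H(\lambda u,u/\lambda)$. Then
$$
-\Res_{u=c}\frac{H(u,u)}{(1-\lambda)^2u^{g+1}}
=\frac{c^{-g}}{b^2}\bigl((g+b)h(c)-ch'(c)\bigr).
$$
\end{lemma}

\begin{proof}
Put $u=ce^s$, so that $\lambda=e^{bs}$. By symmetry, $H(e^\sigma u,e^{-\sigma}u)$ is an even
function of $\sigma$. Hence $h(u)=H(u,u)+O(s^2)$, and we may replace $H(u,u)$ by $h(u)$. The
residue then becomes
$$
c^{-g}\Res_{s=0}\frac{e^{-(g+b)s}h(ce^s)}{4\sinh^2(bs/2)},
$$
and $4\sinh^2(bs/2)=b^2s^2+O(s^4)$.
\end{proof}

\begin{proposition}\label{prop:principal}
We have
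$$
-\Res_{u=q^{-2}}\frac{Z(u,u)}{u^{g+1}}=\frac{\mathscr P(1)}{2\zA(2)}q^{2g+1}
\left(2g+2+\frac4{\log q}\frac{\mathscr P'}{\mathscr P}(1)\right).
$$
\end{proposition}

\begin{proof}
Let $\Cc(z):=\prod_P\bigl(1-z_P/(|P|(|P|+1))\bigr)$. This is holomorphic for $|z|<q$, and
$\mathscr P(s)=\Cc(q^{1-s})$. Let $y\to1/q$ in \eqref{eq:Wk}. By \eqref{eq:imprimitive},
$S_f(q^{-2})$ equals $\prod_{P\mid\ell}(1-|P|^{-1})$ if $f=\ell^2$, and it vanishes if $f$ is
not a square. Hence, for small $x$,
$$
\sum_kW_k(q^{-2})x^k=(q-1)\sum_\ell(qx)^{d(\ell)}\prod_{P\mid\ell}\frac{|P|}{|P|+1}
=\frac{(q-1)\,\Cc(q^2x)}{1-q^2x}.
$$
Thus $H:=Q/\Delta_2$ satisfies $H(x,q^{-2})=(q-1)\Cc(q^2x)$ for $|x|<q^{-1}$. Apply
Lemma~\ref{lem:residue} with $b=1$ and $c=q^{-2}$. Here
$h(u)=H(q^2u^2,q^{-2})=(q-1)\Cc(q^4u^2)$, so the quantity to be computed is
$$
(q-1)q^{2g}\bigl((g+1)\Cc(1)-2\Cc'(1)\bigr).
$$
Finally, $q-1=q/\zA(2)$, $\Cc(1)=\mathscr P(1)$ and $\Cc'(1)=-\mathscr P'(1)/\log q$.
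\end{proof}

\subsection{Proof of the main theorem}

The other poles in \eqref{eq:diagonal} are the roots $c_j:=1/(qt_j)$, $j=0,1,2$, of
$q^2u^3=1$.

\begin{proposition}\label{prop:secondary}
We have
$$
-\sum_{j=0}^2\Res_{u=c_j}\frac{Z(u,u)}{u^{g+1}}
=q^{2g/3}\bigl(\alpha_{g\bmod3}\,g+\beta_{g\bmod3}\bigr).
$$
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\e<1/3$. By Theorem~\ref{thm:continuation}, the integral of
$Z(u,u)u^{-g-1}$ over $|u|=q^{-(1+\e)/2}$ is $O_{q,\e}(q^{g(1+\e)/2})$. The poles inside this
circle lie at $0$, $q^{-2}$, $c_0$, $c_1$ and $c_2$, and the residue at $0$ is $M_1(g)$. The
residue theorem and Propositions~\ref{prop:principal} and~\ref{prop:secondary} give the
asymptotic formula. The assertion about the coefficients is Proposition~\ref{prop:period}.
\end{proof}

\section{The periodic secondary term}\label{sec:periodic}

It remains to prove Proposition~\ref{prop:secondary} and to determine the period. In view of
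Lemma~\ref{lem:residue}, we need to know $Q$ only on the curve $q^2xu^2=1$.

\subsection{Restriction to the polar curve}

\begin{lemma}\label{lem:curve}
For $q^{-1/2}<|t|<q^{-1/4}$ we have $(Q/\Delta_1)\bigl(t^2,1/(qt)\bigr)=-t\Psi(t)$.
\end{lemma}

\begin{proof}
Put $u=1/(qt)$ and consider the series
$$
\Sigma(t):=\sum_kQ_k(u)t^{2k},
$$
whose terms are holomorphic for $|t|>q^{-1}$. By Theorem~\ref{thm:continuation}, it converges
locally uniformly to $Q(t^2,u)$ on the annulus $q^{-1/2}<|t|<q^{-1/4}$.

Now take $|t|=q^{-1+\delta}$ with $0<\delta<1/8$, so that $|u|=q^{-\delta}$. By
Lemma~\ref{lem:nonsquare}, $W_k^\ns(u)t^{2k}\ll_\delta q^{(-1+8\delta)k}$. So the nonsquare part
of $\Sigma$ converges uniformly on this circle, and its sum is zero by \eqref{eq:Qstar},
because $\Delta_2(t^2,u)=0$. The square part also converges uniformly, because
$(t,u)\in\Omega'$. In \eqref{eq:Qsq} we now have $q^2t^4u=t^2/u$, and the factor $1+qtu$
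equals $2$ at $(t,u)$ and $0$ at $(-t,u)$. With \eqref{eq:Psi-E}, this gives
\begin{equation}\label{eq:Sigma}
\Sigma(t)=q(1-1/t)(1-qt^2)(1+qt)E(t,u)=-t\Psi(t)\,\Delta_1(t^2,u)
\end{equation}
for $q^{-1}<|t|<q^{-7/8}$.

By the maximum principle, uniform convergence of $\Sigma$ on two circles implies uniform
convergence between them. Hence $\Sigma$ is holomorphic on $q^{-1}<|t|<q^{-1/4}$, and
\eqref{eq:Sigma} holds there by the identity theorem.
\end{proof}

\subsection{The three secondary residues}

\begin{proof}[Proof of Proposition~\ref{prop:secondary}]
Apply Lemma~\ref{lem:residue} with $b=3$, $c=c_j$ and $H=Q/\Delta_1$. For $t=qu^2$ we have
$(\lambda u,u/\lambda)=(t^2,1/(qt))$, and $t=t_j$ at $u=c_j$. Lemma~\ref{lem:curve} therefore
gives $h(u)=-t\Psi(t)$ near $c_j$, so that
$$
h(c_j)=-t_j\Psi(t_j),\qquad c_jh'(c_j)=-2t_j\bigl(\Psi(t_j)+t_j\Psi'(t_j)\bigr).
$$
Consequently
$$
-\Res_{u=c_j}\frac{Z(u,u)}{u^{g+1}}
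=\frac{q^gt_j^{g+1}}9\bigl(2t_j\Psi'(t_j)-(g+1)\Psi(t_j)\bigr).
$$
Since $q^gt_j^{g+1}=q^{(2g-1)/3}\omega^{j(g+1)}$, summing over $j$ and comparing with
\eqref{eq:alpha-beta} completes the proof.
\end{proof}

\subsection{Reality and exact period}\label{subsec:period}

For completeness we include the argument of \cite[\S4.3]{Ju26a} in our variables.

\begin{proposition}\label{prop:period}
The sequence $m\mapsto(\alpha_m,\beta_m)$ takes values in $\mathbb R^2$ and has minimal period
$3$.
\end{proposition}

\begin{proof}
Since $\Psi(\bar t)=\overline{\Psi(t)}$, conjugation fixes the terms $j=0$ in
\eqref{eq:alpha-beta} and interchanges the terms $j=1$ and $j=2$. This proves reality.

The sequence has period $3$, and the three functions $m\mapsto\omega^{jm}$ are linearly
independent. It is therefore enough to show that $\Psi(t_1)\ne0$, for then $\alpha_m$ is not
constant. The rational factor in \eqref{eq:Psi} is nonzero at $t_1$, and the product converges
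absolutely, so we need only check each local factor. Put $p=|P|$ and $\tau=t_1^{d(P)}$. As
$\tau^3=1/p$, the numerator of the local factor is
$$
p\tau^2+(p-p^{-1})\tau-1.
$$
This quadratic in $\tau$ has only real roots. But if $\tau$ is real, then $\tau=p^{-1/3}$, so
$p\tau^2>1$ and the expression is positive.
\end{proof}

\subsection{Comparison with Jung}\label{subsec:comparison}

In \cite[\S4.2]{Ju26a} the coefficients are defined by \eqref{eq:alpha-beta}, with $t_j$
replaced by $z_j=t_j/q$ and $\Psi$ replaced by
$$
\Phi(z)=\frac{(1-1/(qz))(1-q^3z^2)}{(1-z)(1-q^2z)}\prod_PD_P(z,qz).
$$
Here $D_P$ is the local factor of \cite[Lemma~6.3]{Fl17}. With $p=|P|$ and $\tau=(qz)^{d(P)}$,
its definition reduces to
$$
D_P(z,qz)=1+\frac{p^{-1}-\tau^2-(1-p^{-1})\tau^4}{(1+\tau)(p\tau-1)}
=\Bigl(1-\frac1p\Bigr)\frac{p\tau^2+p\tau-1-\tau^4}{(1+\tau)(p\tau-1)}.
$$
Hence $\Phi(z)=\Psi(qz)$. It follows that $\Phi(z_j)=\Psi(t_j)$ and
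$z_j\Phi'(z_j)=t_j\Psi'(t_j)$, so the two definitions of $\alpha_m$ and $\beta_m$ agree.

\end{document}
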